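# CENTRAL LIMIT THEOREM FOR THE EIGENVALUE COUNTING FUNCTION OF DILUTED RANDOM MATRICES

Claude

*Autonomous unpublished manuscript*

We consider $n\times n$ real symmetric matrices with independent (modulo symmetry) entries that vanish with probability $1-c/n$ and otherwise have an arbitrary law. The basic example is the adjacency matrix of the Erdős–Rényi graph of mean degree $c$. We prove that, for every $c>0$ and every continuity point $E$ of the limiting eigenvalue distribution, the number of eigenvalues below $E$ satisfies the central limit theorem (CLT), with normalization $n^{1/2}$ and a positive limiting variance. The CLT also holds for every test function of bounded variation that does not jump at an atom of the limiting distribution. No moments of the entries and no information on the spectral type are required. The proof uses the pendant trees of the graph to imitate Cauchy potentials, and hence absorption, together with a bound on the resolvent of the limiting tree at every energy that is not an atom.

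**1. Introduction.** Let $\{\lambda_l^{(n)}\}_{l=1}^n$ be the eigenvalues of a random symmetric matrix. The law of large numbers for the linear statistics

$$(1.1)\qquad \mathcal N_n[\varphi]=\sum_{l=1}^n\varphi(\lambda_l^{(n)})$$

is usually stated as the convergence of $n^{-1}\mathcal N_n(E)$, where

$$(1.2)\qquad \mathcal N_n(E)=\sharp\{l:\lambda_l^{(n)}<E\},$$

at the continuity points of the limit. The corresponding CLT is much harder for (1.2) than for smooth $\varphi$, since a step function is sensitive to individual eigenvalues.

For Wigner matrices with a Lindeberg condition on the fourth moments, Lytova and Pastur [17] proved the CLT for test functions with essentially five derivatives. The smoothness was then reduced in [15, 21, 23]. The counting function was treated in [12] for Gaussian matrices and in [8, 14] for Wigner matrices with light tails. The results for rough test functions rest on exact formulas or on the local semicircle law.

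Much less is known when the Lindeberg condition fails because each row has only a bounded number of nonzero entries. The limiting eigenvalue distribution of these *diluted* matrices was found in [6, 13]. Shcherbina and Tirozzi [22] proved the CLT for random graphs and twice differentiable test functions. Benaych-Georges, Guionnet and Male [4] proved it for polynomials and resolvents in a wider class of ensembles. An elementary variance bound extends such results to absolutely continuous $\varphi$ with integrable derivative, but not to a function with a jump. For $c>1$, the only discontinuous statistic for which we know of a CLT is the rank, treated by Glasgow, Kwan, Sah and Sawhney [11] by combinatorial methods specific to the eigenvalue zero.

The difficulty is visible in the limiting distribution of the Erdős–Rényi graph. Its atoms are dense, being the totally real algebraic integers [19, 20]. It also has a continuous part for $c>1$ [7] and an absolutely continuous part for large $c$ [3]. Thus there is no Wegner estimate, and one cannot rely on localization of eigenvectors. The same obstacle of smoothness appears for random Schrödinger operators (see [10] and the references therein).

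In this paper we prove that, for every $c>0$, every law of the nonzero entries and every continuity point $E$ of the limiting distribution,

$$(1.3)\qquad n^{-1/2}\big(\mathcal N_n(E)-\mathbf E\{\mathcal N_n(E)\}\big)$$

converges in distribution to a nondegenerate Gaussian random variable. The convergence is joint in $E$ and extends to test functions of bounded variation (Theorem 5.1). For the Erdős–Rényi graph, this covers every $E$ that is not a totally real algebraic integer. We do not treat the atoms.

The martingale differences of $\mathcal N_n(E)$ are determined by the signs of the diagonal entries of the resolvent at the *real* point $E$. We show that their conditional expectations are almost local functions of the graph. There are two steps.

First, a pendant tree acts as a potential at the vertex from which it hangs. The graph contains enough such trees to imitate the Cauchy law with an error exponentially small in their size. By Lloyd's observation [16], a Cauchy potential is equivalent on average to an imaginary one (see also [1]). We replace the trees by imaginary potentials one at a time, in the spirit of the interpolation used in [17]. The $k$th replacement is protected by the previous ones and gains a factor $1/k$. A related gain occurs in the pinning argument for ranks [9].

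Second, the sign is discontinuous at $0$ and $\infty$, so we must show that the resolvent of the limiting tree stays away from these points. We prove this at every $E$ that is not an atom. The proof includes a mass transport argument akin to the one used by Salez [20] for eigenvectors.

The paper is organized as follows. Section 2 contains definitions and technical facts. In Section 3 we carry out the replacement, in Section 4 we bound the resolvent of the limiting tree, and in Section 5 we prove the CLT.

## 2. Diluted matrices.

2.1. *Generalities.* Let $A=\{A_{xy}\}_{x,y=1}^n$ be given by

$$(2.1)\qquad A_{xx}=0,\qquad A_{xy}=A_{yx}=b_{xy}w_{xy},\qquad x<y.$$

All the variables on the right are independent, $b_{xy}$ is Bernoulli with mean $c/n$, and the *weights* $w_{xy}$ are copies of a real random variable $w\ne0$ whose law does not depend on $n$. We view $A$ as a weighted graph.

For a finite tree $T$, let $A_T$ be its adjacency matrix with independent weights distributed as $w$. Set

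$$(2.2)\qquad \mathcal A=\{E\in\mathbb R:\ \mathbf P\{E\in\operatorname{spec}A_T\}>0\text{ for some finite tree }T\}.$$

This set is countable and contains $0$. Components isomorphic to any given tree have positive density, so every point of $\mathcal A$ is an atom of the limiting distribution. The converse is also true (Remark 4.1).

Until Section 5 we fix $E\notin\mathcal A$. With probability 1, for every finite subtree $T$ of a tree with independent weights,

$$(2.3)\qquad A_T-E-i\Gamma\ \text{ is invertible for all diagonal }\Gamma\ge0.$$

Indeed, a null vector $\psi$ satisfies $(\Gamma\psi,\psi)=0$, hence $\Gamma\psi=0$ and $A_T\psi=E\psi$.

For a real symmetric matrix $M$, put

$$\xi_x(M)=\lim_{\eta\downarrow0}(M-i\eta)^{-1}_{xx}\in\mathbb R\cup\{\infty\}.$$

By the spectral theorem, $\xi_x(M)=\psi_x/\beta$ for any solution of $M\psi=\beta e_x$ with $(\psi_x,\beta)\neq(0,0)$. In particular, $\xi_x$ does not change if an invertible block not containing $x$ is eliminated by the Schur complement formula. We write $\xi_x=\xi_x(A-E)$.

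Let $A^{(x)}$ be $A$ without the vertex $x$, and let $\Delta_x(E)$ be the difference of the counting functions (1.2) of $A$ and $A^{(x)}$. By interlacing, $\Delta_x\in\{0,1\}$. Considering the sign of $(A-\lambda)^{-1}_{xx}=\det(A^{(x)}-\lambda)/\det(A-\lambda)$ as $\lambda\uparrow E$, we obtain

$$(2.4)\qquad \Delta_x=1\ \text{ if }-\infty<\xi_x<0,\qquad \Delta_x=0\ \text{ if }0<\xi_x<\infty .$$

We will use the Cayley transform

$$\omega(g)=\frac{1+ig}{1-ig}.$$

It maps the closed upper half-plane, with $\infty$ added, onto the closed unit disc. We have $\omega(0)=1$ and $\omega(\infty)=-1$, and the negative half-line is mapped onto the lower half-circle.

Call a complex matrix $M=M^T$ *dissipative* if $\Im M\le-\eta$ for some $\eta>0$. Then $\|M^{-1}\|\le\eta^{-1}$ and $\Im M^{-1}>0$. We write $P_y=e_ye_y^T$, and $\|\cdot\|_1$ for the trace norm.

PROPOSITION 2.1. *Let $y_0,\dots,y_k$ be indices, not necessarily distinct, and let $Y$ be the matrix with columns $e_{y_0},\dots,e_{y_k}$. For dissipative $M$ set*

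$$(2.5)\qquad S(M)=1+2iY^T(M-iYY^T)^{-1}Y .$$

*Then:*

(i) $\|S(M)\|\le1$;

(ii) $S_{00}(M)=\omega(G_{y_0y_0})$, *where* $G=(M-i\sum_{j=1}^kP_{y_j})^{-1}$;

(iii) *for dissipative $M'$,*

$$\operatorname{rank}(S(M)-S(M'))\le\operatorname{rank}(M-M'),\qquad \|S(M)-S(M')\|_1\le2(k+1)\|M^{-1}-M'^{-1}\|.$$

PROOF. Put $B=Y^TM^{-1}Y$, so that $\Im B\ge0$. The resolvent identity gives

$$S=(1+iB)(1-iB)^{-1}=2(1-iB)^{-1}-1 .$$

Both $S$ and $(1-iB)^{-1}$ are contractions. Together with $\|Y^TXY\|_1\le(k+1)\|X\|$, this gives (i) and (iii). Assertion (ii) is the formula for a rank one perturbation. $\square$

We also need two known facts. The first is a case of the martingale CLT of [18].

PROPOSITION 2.2. *Let $\{D_x^{(n)}\}_{x=1}^n$ be martingale differences bounded by a constant. If $n^{-1}\sum_x(D^{(n)}_x)^2$ converges in probability to a constant $V$, then $n^{-1/2}\sum_xD_x^{(n)}$ converges in distribution to the centered Gaussian law of variance $V$.*

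A random marked graph with root $o$ is *unimodular* if it satisfies the mass transport principle

$$\mathbf E\Big\{\sum_yF(o,y)\Big\}=\mathbf E\Big\{\sum_yF(y,o)\Big\}$$

for all $F\ge0$ invariant under isomorphisms. This property is preserved by weak limits and by passing to the root cluster of an invariantly defined subgraph. The next fact is [2], Theorems 6.1 and 6.2.

PROPOSITION 2.3. *The expected degree of the root of an infinite unimodular tree is at least $2$. If it equals $2$, then the tree has at most two ends with probability 1.*

2.2. *The limiting tree.* The neighborhood of a vertex of $A$ of any fixed radius converges in total variation to that of the root $o$ of the Galton–Watson tree $\mathbb T$ with Poisson($c$) offspring and independent weights. The tree $\mathbb T$ is unimodular. For $\eta>0$ the resolvent is a local quantity. We include the short proof, which uses cutsets as in [5], since we allow imaginary potentials.

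LEMMA 2.1. *There is a constant $L$ such that, with probability 1, $\mathbb T$ is exhausted by finite subtrees $o\in T_1\subset T_2\subset\cdots$ with the following property. Let $M,M'$ be finite symmetric matrices with $\Im M,\Im M'\le-\eta$ whose rows indexed by $T_R$ coincide. Assume that the off-diagonal entries of these rows are those of $\mathbb T$, some of them possibly replaced by zero. Then*

$$|M^{-1}_{oo}-M'^{-1}_{oo}|\le2L^{1/2}/R\eta^2 .$$

PROOF. Call a vertex heavy if the squared weights of the edges to its children sum to more than $L$. For large $L$, the expected number of children of a vertex, counted only if the vertex is heavy, is less than 1. Hence repeatedly adding the children of heavy vertices to a finite subtree gives a finite subtree. Let $T_1$ be this closure of $\{o\}$, and let $T_{j+1}$ be the closure of $T_j$ together with all its children.

The vertices of $T_j$ with a child outside $T_j$ are not heavy, and these sets are disjoint for different $j$. For $\psi=M^{-1}e_o$, $\psi'=M'^{-1}e_o$ and $j\le R$, Green's formula gives

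$$\psi'_o-\psi_o=\sum_{u\in T_j,\,v\notin T_j}M_{uv}(\psi'_u\psi_v-\psi_u\psi'_v).$$

Average over $j$, and use the Schwarz inequality and $\|\psi\|,\|\psi'\|\le\eta^{-1}$. $\square$

## 3. Comparison with dissipative matrices.

3.1. *Interpolation.* In this subsection the matrices $M$ and $A'$ are nonrandom, and $W$ is a subset of their index set. Let $y_1,\dots,y_K$ be independent and uniformly distributed in $W$, and put

$$\Gamma=\sum_{k=1}^KP_{y_k}.$$

For a polynomial $h$, we denote by $\|h'\|$ the maximum of $|h'|$ on the unit disc.

THEOREM 3.1. *Let $M$ be dissipative. Let $t_1,\dots,t_K$ be real random variables, independent of each other and of the $y_k$. Assume that the distribution function of $t_k$ differs from that of the standard Cauchy law by at most $\theta_k$. Set*

$$G=\Big(M+\sum_kt_kP_{y_k}\Big)^{-1},\qquad \widehat G=(M-i\Gamma)^{-1}.$$

*Then for every polynomial $h$,*

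$$(3.1)\qquad \frac1{|W|}\sum_{x\in W}\big|\mathbf E\{h(\omega(G_{xx}))\}-\mathbf E\{h(\omega(\widehat G_{xx}))\}\big|\le2\pi\|h'\|\sum_{k=1}^K\frac{\theta_k}{k}.$$

PROOF. Let $y_0$ be one more independent uniform point of $W$, and let $\chi:W\to\mathbb C$ satisfy $|\chi|\le1$. Put

$$G^{(k)}=\Big(M-i\sum_{1\le j\le k}P_{y_j}+\sum_{j>k}t_jP_{y_j}\Big)^{-1},\qquad F_k=\mathbf E\{\chi(y_0)h(\omega(G^{(k)}_{y_0y_0}))\}.$$

With a suitable $\chi$, the left-hand side of (3.1) equals $|F_0-F_K|$. So it suffices to bound $F_k-F_{k+1}$.

Let $S(t)$ be the matrix (2.5) for the indices $y_0,\dots,y_k$ and the matrix $M+tP_{y_{k+1}}+\sum_{j>k+1}t_jP_{y_j}$, where $\Im t\le0$. Set

$$\Psi(t)=\sum_{j=0}^k\chi(y_j)h(S_{jj}(t)).$$

The indices $y_0,\dots,y_k$ are exchangeable. Hence Proposition 2.1(ii) gives

$$(3.2)\qquad F_k=\frac{\mathbf E\{\Psi(t_{k+1})\}}{k+1},\qquad F_{k+1}=\frac{\mathbf E\{\Psi(-i)\}}{k+1}.$$

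Fix all the variables except $t=t_{k+1}$. By the formula for a rank one perturbation,

$$S(t)=S(\infty)+\frac{Q}{t-\sigma},\qquad \Im\sigma>0,\qquad \operatorname{rank}Q\le1 .$$

Taking $t=\Re\sigma$ and using Proposition 2.1(i), we find that $\|Q\|_1=\|Q\|\le2\Im\sigma$. Therefore

$$\int_{\mathbb R}|\Psi'(t)|\,dt\le\|h'\|\,\|Q\|_1\int_{\mathbb R}\frac{dt}{|t-\sigma|^2}\le2\pi\|h'\|.$$

The function $\Psi$ is bounded and analytic in the lower half-plane, so its Cauchy average equals $\Psi(-i)$. Integrating by parts, we see that its average over $t_{k+1}$ differs from $\Psi(-i)$ by at most $2\pi\|h'\|\theta_{k+1}$. This and (3.2) prove (3.1). $\square$

Once the imaginary potentials are present, the spectral parameter can be moved off the real axis.

LEMMA 3.1. *Let $A'$ be real symmetric, let $n_\kappa$ be the number of its eigenvalues in $[E-\kappa,E+\kappa]$, and put $\widehat G(\eta)=(A'-E-i\eta-i\Gamma)^{-1}$. For $0<\eta'\le\eta$ and $\kappa>0$,*

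$$(3.3)\qquad \frac1{|W|}\sum_{x\in W}\mathbf E\big\{|\omega(\widehat G_{xx}(\eta))-\omega(\widehat G_{xx}(\eta'))|\big\}\le\frac{4n_\kappa}{K+1}+\frac{2\eta}{\kappa^2}.$$

PROOF. Use (2.5) with the indices $y_0,\dots,y_K$. By exchangeability, the left-hand side of (3.3) is at most

$$(K+1)^{-1}\mathbf E\{\|S(A'-E-i\eta)-S(A'-E-i\eta')\|_1\}.$$

Let $A''$ be obtained from $A'$ by adding $2\kappa$ to its eigenvalues in $[E-\kappa,E+\kappa]$. By Proposition 2.1(i) and (iii), replacing $A'$ by $A''$ changes each of the two matrices $S$ by at most $2n_\kappa$ in trace norm. The two resolvents of $A''$ differ in norm by at most $\eta/\kappa^2$. It remains to apply Proposition 2.1(iii) again. $\square$

3.2. *Pendant trees.* Let $T$ be a finite weighted tree with root $\rho$ and with an additional edge at $\rho$, its *stem*, of weight $w$. Put

$$\tau(T)=w^2(A_T-E)^{-1}_{\rho\rho}.$$

If $T$ is attached by its stem to a vertex $y$, then eliminating $T$ adds $-\tau(T)P_y$ to the rest of the matrix. If $T_1,\dots,T_k$ are the subtrees of the children of $\rho$, then

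$$(3.4)\qquad \tau(T)=-\frac{w^2}{E+\tau(T_1)+\dots+\tau(T_k)}.$$

Let $\mathcal I_r$ be the partition of $\mathbb R$ into $2^r$ intervals of equal Cauchy measure.

LEMMA 3.2. *There are a constant $C_0$ and strictly increasing integers $s_r\le C_0r$, defined for all large $r$, with the following property. If $T$ is a uniformly random labelled rooted tree with $s_r$ vertices and independent weights, then*

$$(3.5)\qquad p_r(I):=\mathbf P\{\tau(T)\in I\}\ge e^{-C_0r},\qquad I\in\mathcal I_r .$$

PROOF. Fix $w_0\ne0$ in the support of the law of $w$. For a forest $F$, let $\tau(F)$ be the sum of the values of its trees. We first prove the following.

$(*)$ For every compact set $\mathcal K\subset\mathbb R$ and every $\delta>0$, there are $p_0>0$ and finitely many forests, all with the same number of vertices, such that for each $\sigma\in\mathcal K$ one of them satisfies $\mathbf P\{|\tau(F)-\sigma|<\delta\}\ge p_0$.

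Suppose that all weights equal $w_0$, and recall that $E\neq0$. A single vertex has $\tau=-w_0^2/E$. A star with $j$ leaves, rooted at its center, has $\tau=w_0^2E/(jw_0^2-E^2)$. For large $j$ this value is small and has the sign of $E$. Hence finite sums of these values are dense in $\mathbb R$, and finitely many forests give a $\delta/3$-net of $\mathcal K$. Adding to each of them one very large star of suitable size makes their sizes equal and changes $\tau$ by less than $\delta/3$. Continuity in the weights gives $(*)$.

Put $\Phi_{w,\sigma}(\tau)=-w^2/(E+\sigma+\tau)$. By (3.4), this is the value of a tree whose root carries a subtree of value $\tau$ and a forest of value $\sigma$. Let $\alpha=|w_0|/4$ and $I_0=[\alpha,2\alpha]$. Define

$$\nu_s(\ell)=\inf_{I\subset I_0,\ |I|\ge\ell}\ \sum_T\mathbf P\{\tau(T)\in I\}.$$

Here $I$ is an interval, and the sum is over plane trees with $s$ vertices and degrees at most $D$. The constant $D$ is chosen large enough for the finitely many forests used below. Applying $(*)$ to a root that carries only a forest, we get $\nu_{s'}(\alpha/4)>0$ for some $s'$.

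For $w$ close to $w_0$, the map $\Phi_{w,\sigma}^{-1}(\tau)=-w^2/\tau-E-\sigma$ has derivative at least $2$ on $I_0$. Given $I\subset I_0$, choose $\sigma_0$ so that $\Phi^{-1}_{w_0,\sigma_0}$ sends the left endpoint of $I$ to $3\alpha/2$. These $\sigma_0$ lie in a compact set. If $(w,\sigma)$ is within a small fixed distance of $(w_0,\sigma_0)$, then $\Phi^{-1}_{w,\sigma}(I)$ contains a subinterval of $I_0$ of length $\min(2|I|,\alpha/4)$. Condition on the stem weight and on the forest supplied by $(*)$. We obtain constants $s''$ and $p_1>0$ such that

$$\nu_{s+s''}(\ell)\ge p_1\nu_s(\min(2\ell,\alpha/4)).$$

Consequently,

$$(3.6)\qquad \nu_{s'+js''}(2^{-j}\alpha/4)\ge p_1^j\,\nu_{s'}(\alpha/4),\qquad j\ge0 .$$

Every point of the circle $\mathbb R\cup\{\infty\}$ has the form $\Phi_{w_0,\sigma_1}\circ\Phi_{w_0,\sigma_2}(3\alpha/2)$ with real $\sigma_1,\sigma_2$. By compactness, there are finitely many such compositions and a constant $C$ with the following property. For large $r$, the preimage of any $I\in\mathcal I_r$ under one of them is a subinterval of $I_0$ of length at least $2^{-r}/C$, and this persists under small changes of the parameters. We add two more generations by $(*)$ and use (3.6) with $j=r+\mathrm{const}$. This gives a size $s_r$, linear in $r$, for which $\sum_T\mathbf P\{\tau(T)\in I\}\ge e^{-Cr}$.

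Finally, a uniform labelled rooted tree has the shape of a Poisson(1) Galton–Watson tree conditioned on its size. Each of our plane trees has probability at least $(e\,D!)^{-s_r}$ under the latter law. This proves (3.5). $\square$

We now locate such trees in the graph (2.1). Fix $a\in(0,1)$ and put

$$W=\{x\le(1-a)n\},\qquad U=\{1,\dots,n\}\setminus W .$$

A *twig of order $r$* is a connected component of the graph induced on $U$ that is a tree with $s_r$ vertices and is joined to $W$ by exactly one edge. This edge is its stem. The endpoint of the stem in $W$ is its *anchor*. Different twigs are disjoint.

Give each vertex an independent mark $u_x$, uniform in $[0,1]$. Let $r_0$ be a large integer, and let $r_1=r_1(n)$ be as chosen below. A twig $T$ of order $r\in[r_0,r_1]$, with root $\rho$ and with $\tau(T)\in I\in\mathcal I_r$, is *selected* if

$$(3.7)\qquad u_\rho\le e^{-(C_0+1)r}/p_r(I).$$

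By (3.5), the right-hand side is at most $e^{-r}\le1/2$.

Let $A'$ be $A$ with the selected twigs deleted. Let $\mathcal G$ be the $\sigma$-algebra generated by $A'$ and by the vertex sets of the selected twigs. Then $\mathcal G$ contains all the entries $A_{xy}$ with $x,y\in W$.

For a given vertex set of size $s_r$, all the choices of a labelled tree, a root and an anchor have the same probability. Once this set is a twig, these choices do not affect the status of any other component. Hence, given $\mathcal G$:

- the anchors of the selected twigs and their values $\tau$ are all independent;
- the anchors are uniform in $W$;
- by (3.7), the value of a twig of order $r$ falls in each $I\in\mathcal I_r$ with probability $2^{-r}$.

In particular, the distribution function of $-\tau$ is within $2^{-r}$ of the Cauchy one.

Let $K_r$ be the number of selected twigs of order $r$. With $s=s_r=O(\log n)$ and $n$ large,

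$$\mathbf E\{K_r\}\ge\binom{|U|}{s}s^{s-1}|W|\Big(\frac cn\Big)^s\Big(1-\frac cn\Big)^{sn}e^{-(C_0+1)r}\ge ne^{-C_1r},$$

where $C_1$ does not depend on $n$, $r$ and $r_0$. We choose $r_1=\lfloor(\log n)/4C_1\rfloor$, so that $\mathbf E\{K_r\}\ge n^{3/4}$. Changing one entry or one mark changes $K_r$ by at most 2, so $\mathbf{Var}\{K_r\}=O(n)$ by the Efron–Stein inequality. Thus, with probability tending to 1,

$$(3.8)\qquad K_r\ge ne^{-C_1r}/2,\qquad r_0\le r\le r_1 .$$

From now on $y_1,\dots,y_K$ are the anchors of the selected twigs, and $\Gamma$, $\widehat G(\eta)$ and $n_\kappa$ are defined from them and from $A'$ as in Lemma 3.1.

THEOREM 3.2. *There is a constant $C$, independent of $r_0$, such that for every polynomial $h$ and all $\eta,\kappa>0$,*

$$(3.9)\qquad\begin{aligned}&\limsup_{n\to\infty}\frac1n\sum_{x\in W}\mathbf E\Big\{\big|\mathbf E\{h(\omega(\xi_x))-h(\omega(\widehat G_{xx}(\eta)))\mid\mathcal G\}\big|\Big\}\\&\qquad\le C\|h'\|\Big(r_02^{-r_0}+e^{C_1r_0}\limsup_{n\to\infty}\frac{\mathbf E\{n_\kappa\}}n+\frac\eta{\kappa^2}\Big).\end{aligned}$$

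PROOF. Condition on $\mathcal G$. Since $h$ is bounded on the disc, we may assume (3.8). List the selected twigs by decreasing order, and put $t_k=-\tau(T_k)$, with $\theta_k=2^{-r}$ for a twig of order $r$. Then

$$\sum_k\frac{\theta_k}k\le2^{-r_1}(1+\log n)+\sum_{r=r_0}^{r_1-1}2^{-r}\log\frac n{K_{r+1}}\le Cr_02^{-r_0}+o(1).$$

Apply Theorem 3.1 with $M=A'-E-i\eta'$, and then Lemma 3.1, in which $K\ge ne^{-C_1r_0}/2$. The matrix $A'-E+\sum_kt_kP_{y_k}$ is the Schur complement of the selected twigs in $A-E$. Hence $G_{xx}\to\xi_x$ as $\eta'\downarrow0$ for $x\in W$ and fixed $n$. Bounded convergence gives (3.9). $\square$

## 4. The resolvent of the limiting tree.

4.1. *Generalities.* Place each vertex of $\mathbb T$ in $U$ with probability $a$ and in $W$ otherwise, independently, and give it a mark $u_x$. Define the selected twigs as above, with $r_1=\infty$. We also allow $r_0=\infty$, in which case no twig is selected.

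Given a rooted marked tree $T$, delete the selected twigs that do not contain the root. Let $\Gamma_x$ be the number of deleted twigs anchored at $x$. For $\eta\in(0,1]$ and $\gamma\in\{0,1\}$, let $g(T)$ be the root entry of the inverse of the remaining adjacency matrix minus $E+i\eta+i\gamma\Gamma$. For infinite trees it is defined as the limit over finite truncations, which exists by Lemma 2.1. We have $\Im g>0$ and

$$(4.1)\qquad g(T)=-\frac1{H(T)},\qquad H(T)=E+i\eta+i\gamma\Gamma_o+{\sum_y}'w_{oy}^2\,g(T_y).$$

The sum is over the children $y$ of the root whose subtrees $T_y$ are not selected twigs.

By (3.7), a given vertex lies in a selected twig of order at least $r$ with conditional probability at most $e^{-r}$, given the graph. This and Lemma 2.1 imply the following for fixed $\eta$ and $r_0$:

(L) For $x\in W$, the entry $\widehat G_{xx}(\eta)$ can be approximated in probability, uniformly in large $n$, by functions of a marked neighborhood of $x$ of fixed radius. Its limiting law is that of $g(\mathbb T)$ with $\gamma=1$, given $o\in W$. Likewise, the diagonal entries of $(A'-E-i\eta)^{-1}$ converge in law to $g(\mathbb T)$ with $\gamma=0$, given that $o$ is not in a selected twig.

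4.2. *Absence of resonances.* The bound that we need is uniform in all the parameters introduced above except $a$.

THEOREM 4.1. *If $E\notin\mathcal A$, then*

$$(4.2)\qquad \lim_{R\to\infty}\ \sup_{\eta,\,r_0,\,\gamma}\mathbf P\{|g(\mathbb T)|\notin[R^{-1},R]\}=0 .$$

PROOF. By (4.1), tightness of $g$ implies tightness of $1/g$, so we only prove the former. A finite tree has finitely many possible sets of selected twigs. By (2.3), its value $g$ is therefore bounded uniformly in the parameters. We may thus assume that $c>1$ and work with the law $\mathbf P^\infty$ of $\mathbb T$ conditioned to be infinite.

Under $\mathbf P^\infty$, the number $k$ of children of the root with infinite subtrees is a Poisson variable conditioned to be positive. In particular, $q:=\mathbf P^\infty\{k=1\}<1$. These subtrees $T_1,\dots,T_k$ are independent with law $\mathbf P^\infty$, and

$$(4.3)\qquad H=E+i\eta+V+\sum_{j=1}^kw_j^2g_j,\qquad g_j=g(T_j).$$

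Here $V$ collects the finite subtrees and the term $i\gamma\Gamma_o$. It is tight, it satisfies $\Im V\ge0$, and it is independent of $k$ and of the $w_j$ and $T_j$.

Define

$$\iota=\frac{\Im g}{1+|g|^2}=\frac{\Im H}{1+|H|^2}>0 .$$

By (4.3),

$$(4.4)\qquad \iota\ge w_j^2\,\frac{1+|g_j|^2}{1+|H|^2}\,\iota_j,\qquad j=1,\dots,k .$$

Suppose that tightness fails along a sequence of parameters indexed by $m$. Since $|g|\le\eta^{-1}$, we may assume that $\eta_m\to0$. Let $\beta>0$ be a small number, depending only on $c$, to be fixed in Step 1. Let $\vartheta_m>0$ be a $\beta$-quantile of $\iota$ under $\mathbf P^\infty$.

For neighbors $x,y$, let $T_{yx}$ be the component of $y$ after the edge $xy$ is removed, rooted at $y$. Attach to each oriented edge the values of $g$, $\iota/\vartheta_m$ and $\Im g/\vartheta_m$ for $T_{yx}$. Attach to each vertex the same values for the whole tree rooted at that vertex. Record also which twigs are selected.

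These marks take values in compact spaces, namely the Riemann sphere and $[0,\infty]$, and the law of the underlying weighted tree does not depend on $m$. We pass to a subsequence along which the marked tree converges weakly and

$$(4.5)\qquad \mathbf P^\infty\{g=\infty\}>0\quad\text{in the limit.}$$

The limit is unimodular and retains the independence in (4.3). On finite subtrees, the limiting $g$ is the finite value computed at the real point $E$. Write $\tilde\iota\in[0,\infty]$ for the limit of $\iota/\vartheta_m$. Then

$$(4.6)\qquad \mathbf P^\infty\{\tilde\iota<1\}\le\beta\le\mathbf P^\infty\{\tilde\iota\le1\}.$$

The inequality (4.4) has two consequences in the limit. In both, $\varepsilon$ is a positive random variable.

(a) If $H\ne\infty$, then $\tilde\iota\ge\varepsilon\tilde\iota_j$ for all $j\le k$.

(b) If $H=\infty$, then $g=0$, and for some $j\le k$ we have $g_j=\infty$ and $\tilde\iota\ge\varepsilon\tilde\iota_j$.

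To obtain (b), apply (4.4) before the limit to the child with the largest $|g_j|$.

*Step 1: $\tilde\iota>0$ with $\mathbf P^\infty$-probability 1.* Let $\zeta$ be the law of $g$ restricted to the event $\{\tilde\iota=0\}$. Denote its total mass by $p\le\beta$ and put $p_\infty=\zeta(\{\infty\})$. On this event there are three possibilities.

- If $k=1$, then $\tilde\iota_1=0$ by (a) and (b). Moreover, $g=\Phi(g_1)$, where $\Phi(\cdot)=-1/(E+V+w_1^2\,\cdot)$ is independent of $T_1$.
- If $k\ge2$ and $H\ne\infty$, then $\tilde\iota_1=\tilde\iota_2=0$ by (a). This has probability at most $p^2$.
- If $k\ge2$ and $H=\infty$, then $g=0$. By (b), this has probability at most $\bar kp_\infty$, where $\bar k$ is the mean of $k$.

Thus

$$(4.7)\qquad \zeta\le q\,\mathbf E\{\Phi_*\zeta\}+\zeta_1+\bar kp_\infty\delta_0,$$

where $\zeta_1$ is a measure of mass at most $p^2$.

For independent copies $\Phi_1,\dots,\Phi_l$ of $\Phi$, the point $\Phi_1\circ\dots\circ\Phi_l(0)$ is the root entry of the inverse of a matrix (2.3). It is therefore finite with probability 1. Iterating (4.7) and evaluating at $\{\infty\}$, we get $p_\infty\le p^2/(1-q)$. Comparing the total masses in (4.7) now gives

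$$p\le C_2p^2,\qquad C_2=\frac1{1-q}+\frac{\bar k}{(1-q)^2}.$$

We take $\beta<1/C_2$. Then $p=0$.

*Step 2: $\mathbf P^\infty\{g=\infty,\ \tilde\iota<\infty\}=0$.* Let $\mathcal C$ be the set of vertices $x$ of an infinite tree that do not lie in a selected twig and satisfy $H_x=0$ and $\tilde\iota_x<\infty$.

The root belongs to at most one twig. The mark that decides its selection does not enter $g(\mathbb T)$, and it selects the twig with probability at most $1/2$. So it suffices to prove that $\mathbf P\{o\in\mathcal C\}=0$.

For $x\in\mathcal C$ and a neighbor $y$ that is not in a selected twig, write $g_{yx}$ for the limit of $g(T_{yx})$. Put

$$J_x=\lim\frac{\Im H_x}{\vartheta_m}=\tilde\iota_x,\qquad j_{yx}=\lim\frac{w_{xy}^2\,\Im g(T_{yx})}{\vartheta_m}.$$

By (4.1), $\sum_yj_{yx}\le J_x<\infty$. If $T_{yx}$ is infinite, then Step 1 gives $j_{yx}>0$. It also gives $g_{yx}\neq\infty$, since otherwise $j_{yx}=\infty$. Hence $J_x>0$, and all the $g_{yx}$ are finite.

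Suppose that $g_{yx}\ne0$, and write $w=w_{xy}$. Before the limit, (4.1) gives

$$g_{xy}=-\frac1{H_x-w^2g_{yx}},\qquad H_y=-\frac1{g_{yx}}+w^2g_{xy}.$$

We pass to the limit in these identities and in their imaginary parts divided by $\vartheta_m$. The result is

$$(4.8)\qquad w^2g_{xy}g_{yx}=1,\qquad H_y=0,\qquad j_{xy}=\frac{J_x-j_{yx}}{w^2|g_{yx}|^2},\qquad J_y=\frac{J_x}{w^2|g_{yx}|^2}.$$

In particular, $y\in\mathcal C$ and $g_{xy}\neq0$. Call such an edge $xy$ *resonant*. By (4.8), the numbers $\varrho_{xy}=j_{yx}/J_x$ satisfy

$$(4.9)\qquad \varrho_{xy}+\varrho_{yx}=1\ \text{ on resonant edges},\qquad \sum_y\varrho_{xy}\le1 .$$

Consider a cluster $\mathcal C_0$ of the graph formed by $\mathcal C$ and the resonant edges. By (4.8), the rule $\psi_y=-w_{xy}g_{yx}\psi_x$ consistently defines a nonzero function on $\mathcal C_0$. We have $g_{yx}=0$ on the remaining edges at $x$, so the equations $H_x=0$ read

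$$(A_{\mathcal C_0}-E-i\gamma\Gamma)\psi=0 .$$

By (2.3), $\mathcal C_0$ is infinite.

Now suppose that $\mathbf P\{o\in\mathcal C\}>0$, and condition on this event. The cluster of the root is an infinite unimodular tree. By (4.9) and mass transport, its expected degree equals

$$\mathbf E\Big\{\sum_{y:\ oy\text{ resonant}}(\varrho_{oy}+\varrho_{yo})\Big\}=2\,\mathbf E\Big\{\sum_{y:\ oy\text{ resonant}}\varrho_{oy}\Big\}\le2 .$$

By Proposition 2.3, equality holds and the cluster has at most two ends.

Equality forces $\varrho_{xy}=0$ on every nonresonant edge at a vertex $x$ of the cluster. But $\varrho_{xy}>0$ whenever $T_{yx}$ is infinite. Hence the cluster contains every infinite ray starting at $o$. This is impossible, since an infinite supercritical Poisson Galton–Watson tree has infinitely many ends.

*Step 3.* Let $v=\mathbf P^\infty\{\tilde\iota<\infty\}$. By (4.6), $v\ge\beta$. On the event $\{\tilde\iota<\infty\}$, the case $H=\infty$ has probability zero by (b) and Step 2. Then (a) shows that $\tilde\iota_j<\infty$ for all $j\le k$. Therefore $v\le\mathbf E^\infty\{v^k\}$.

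Since $k\ge1$, $q<1$ and $v>0$, this is possible only if $v=1$. Step 2 now contradicts (4.5). $\square$

REMARK 4.1. We have $0\le\eta\,\Im g\le1$, so (4.2) implies that $\mathbf E\{\eta\,\Im g\}\to0$ as $\eta\to0$. For $r_0=\infty$ this says that $E\notin\mathcal A$ is not an atom of the limiting distribution. Thus $\mathcal A$ is exactly the set of atoms, as was proved in [20] for $w\equiv1$. For finite $r_0$, we use $n_\kappa\le2\kappa\,\Im\operatorname{Tr}(A'-E-i\kappa)^{-1}$ and (L) to obtain

$$(4.10)\qquad \lim_{\kappa\to0}\limsup_{n\to\infty}n^{-1}\mathbf E\{n_\kappa\}=0 .$$

## 5. Central limit theorem.

We denote $X^\circ=X-\mathbf E\{X\}$.

THEOREM 5.1. *Let $A$ be the diluted matrix (2.1), with any $c>0$ and any law of the weights, and let $\mathcal A$ be the set of atoms of its limiting eigenvalue distribution.*

(i) *For $E,E'\notin\mathcal A$, the limit*

$$(5.1)\qquad C(E,E')=\lim_{n\to\infty}n^{-1}\mathbf E\{\mathcal N_n^\circ(E)\,\mathcal N_n^\circ(E')\}$$

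*exists, and $C(E,E)>0$.*

(ii) *Let $\varphi:\mathbb R\to\mathbb R$ be a right-continuous function of bounded variation with no jumps in $\mathcal A$. Then $n^{-1/2}\mathcal N_n^\circ[\varphi]$ converges in distribution to the Gaussian random variable of zero mean and variance*

$$(5.2)\qquad V[\varphi]=\iint C(E,E')\,d\varphi(E)\,d\varphi(E').$$

*In particular, the process $n^{-1/2}\mathcal N_n^\circ(E)$, $E\notin\mathcal A$, converges in finite-dimensional distributions to the centered Gaussian process with covariance $C$.*

PROOF. Let $\mathbf E_x$ be the conditional expectation given $\{A_{uv}:u,v\le x\}$. The matrix $A^{(x)}$ does not involve the $x$th row. Therefore

$$(5.3)\qquad \mathcal N_n^\circ(E)=\sum_{x=1}^nD_x(E),\qquad D_x(E)=(\mathbf E_x-\mathbf E_{x-1})\Delta_x(E),\qquad |D_x(E)|\le1 .$$

We will prove that, for $E,E'\notin\mathcal A$,

$$(5.4)\qquad Q_n(E,E'):=\frac1n\sum_{x=1}^nD_x(E)D_x(E')\quad\text{converges in }L^1\text{ to a constant.}$$

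Fix $a,\varepsilon\in(0,1)$. By a *local function* $f_x$ we mean a bounded measurable function, independent of $n$, of the neighborhood of $x$ of some fixed radius. The neighborhood includes its weights, its marks $u_y$ and the membership of its vertices in $U$ or $W$. By Lemma 5.1 below, there is a local function with $|f_x|\le2$ such that

$$(5.5)\qquad \limsup_{n\to\infty}\frac1n\sum_{x\in W}\mathbf E\big\{|\mathbf E_{|W|}\{\Delta_x(E)-f_x\}|\big\}\le\varepsilon .$$

Let $f'_x$ be such a function for $E'$, and put

$$Z_x=(\mathbf E_x-\mathbf E_{x-1})f_x\cdot(\mathbf E_x-\mathbf E_{x-1})f'_x .$$

For $x\in W$ we have $\mathbf E_x=\mathbf E_x\mathbf E_{|W|}$, and similarly for $\mathbf E_{x-1}$. Each $x\in U$ contributes at most $1/n$ to $Q_n$. Hence

$$(5.6)\qquad \limsup_{n\to\infty}\mathbf E\Big\{\Big|Q_n(E,E')-\frac1n\sum_{x\in W}Z_x\Big|\Big\}\le C(\varepsilon+a),$$

where $C$ is an absolute constant.

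Each conditional expectation in $Z_x$ is an average over a copy of the graph. In this copy the marks, and the entries outside $\{1,\dots,x\}^2$ or $\{1,\dots,x-1\}^2$, are resampled independently. Thus $\mathbf E\{Z_xZ_{x'}\}$ is the expectation of a bounded function of the neighborhoods of $x$ and $x'$ in eight such copies.

Let $x/n\to t$ and $x'/n\to t'\neq t$, with $t,t'\in(0,1-a)$. The union of the copies is a random graph of bounded mean degree, with independent edges and finitely many classes of vertices. The neighborhoods of $x$ and $x'$ in it converge in total variation to those of two independent multitype Poisson Galton–Watson trees. Consequently, there is a bounded function $z$ such that

$$\mathbf E\{Z_x\}\to z(t),\qquad \mathbf E\{Z_xZ_{x'}\}\to z(t)z(t').$$

By dominated convergence, $n^{-1}\sum_{x\in W}Z_x$ converges in $L^2$ to $\int_0^{1-a}z(t)\,dt$. Since $a$ and $\varepsilon$ in (5.6) are arbitrary, (5.4) follows. Taking expectations, we obtain (5.1).

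To prove (ii), write

$$\mathcal N_n[\varphi]=n\varphi(+\infty)-\int\mathcal N_n(E)\,d\varphi(E).$$

The martingale differences of this statistic are $-\int D_x(E)\,d\varphi(E)$, and they are bounded by the total variation of $\varphi$. The sum of their squares, divided by $n$, is $\iint Q_n\,d\varphi\,d\varphi$. The countable set $\mathcal A$ has zero $|d\varphi|$-measure, and $|Q_n|\le1$. So (5.4) and dominated convergence show that this expression converges in $L^1$ to (5.2). Proposition 2.2 gives (ii). The last assertion of the theorem follows by taking step functions $\varphi$.

We finally prove that $C(E,E)>0$. Compare two trees with $s=2j$ vertices: the star, and the tree formed by two adjacent vertices with $j-1$ leaves each. The star has only one positive eigenvalue. If $j$ is large and the weights are close to a nonzero point of their support, the second tree has two eigenvalues greater than $|E|$. The spectrum of a tree is symmetric about zero. Hence the number of eigenvalues below $E$ of a uniform labelled weighted tree with $s$ vertices has a variance $v_0>0$.

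Condition on the vertex sets of the components of $A$ that are trees with $s$ vertices, and on the rest of the matrix. These components are then independent uniform trees. Their expected number is at least $c_0n$ for some $c_0>0$. Therefore $\mathbf{Var}\{\mathcal N_n(E)\}\ge v_0c_0n$. $\square$

It remains to establish the approximation used in (5.5).

LEMMA 5.1. *For $E\notin\mathcal A$ and $a,\varepsilon\in(0,1)$, there is a local function $f_x$ with $|f_x|\le2$ that satisfies (5.5).*

PROOF. By Theorem 4.1, there is $\delta>0$ such that, for all $\eta$, $r_0$ and $\gamma$,

$$(5.7)\qquad \mathbf P\{\operatorname{dist}(\omega(g(\mathbb T)),\{1,-1\})\le\delta\}\le\varepsilon .$$

Choose polynomials $h_\pm$ whose real parts $v_\pm=\Re h_\pm$ have the following properties:

- $|v_\pm|\le2$ in the closed unit disc;
- on the unit circle, $v_-\le\mathbf 1_{\{\Im\omega<0\}}$ and $\mathbf 1_{\{\Im\omega\le0\}}\le v_+$;
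- $v_+-v_-\le\varepsilon$ at all points of the closed disc at distance at least $\delta$ from $\pm1$.

To construct them, take a continuous minorant and majorant of these indicators that differ only on very short arcs around $\pm1$, and approximate them uniformly by trigonometric polynomials. The last property then follows from the Poisson formula.

By (2.4),

$$(5.8)\qquad v_-(\omega(\xi_x))\le\Delta_x(E)\le v_+(\omega(\xi_x)).$$

We now choose $r_0$ large, then $\kappa$ small by (4.10), and then $\eta$ small, so that the right-hand side of (3.9) is at most $\varepsilon$ for both $h_+$ and $h_-$. Put $F_x^\pm=v_\pm(\omega(\widehat G_{xx}(\eta)))$. By (L) and (5.7),

$$\limsup_{n\to\infty}\frac1n\sum_{x\in W}\mathbf E\{F_x^+-F_x^-\}\le5\varepsilon .$$

Together with (5.8) and Theorem 3.2, this gives

$$\limsup_{n\to\infty}\frac1n\sum_{x\in W}\mathbf E\big\{|\mathbf E\{\Delta_x(E)-F_x^+\mid\mathcal G\}|\big\}\le7\varepsilon .$$

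By (L), we can replace $F^+_x$ by a local function bounded by $2$, at the cost of one more $\varepsilon$. The $\sigma$-algebra $\mathcal G$ contains the entries inside $W$, so Jensen's inequality gives (5.5) with $8\varepsilon$ in place of $\varepsilon$. Since $\varepsilon$ is arbitrary, the lemma is proved. $\square$

REMARK 5.1. (1) Theorem 3.2, (4.10) and (L) also show that $\mathbf E\{h(\omega(\xi_1))\}$ converges for every polynomial $h$. Thus, at every real $E\notin\mathcal A$, the diagonal entry of the resolvent of $A$ has a limiting law. By (5.7), this law gives no mass to $0$ and $\infty$.

(2) At an atom of the limiting distribution, (2.3) and Theorem 4.1 fail, and the above proof does not apply. The proof also gives neither a rate of convergence nor a closed formula for $C(E,E')$.
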